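\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{mathptmx}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{\indent \sc Theorem}[section]
\newtheorem{prop}[thm]{\indent \sc Proposition}
\newtheorem{cor}[thm]{\indent \sc Corollary}
\newtheorem{lem}[thm]{\indent \sc Lemma}
\newtheorem{defi}[thm]{\indent \sc Definition}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\HO}{\operatorname{H}}
\newcommand{\HM}{\operatorname{H}_{\mathrm{M}}}
\newcommand{\BO}{\operatorname{C}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Syn}{\operatorname{Syn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}
\title{On the Gersten-type conjecture for $p$-adic \'etale Tate twists over semistable families}
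\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sakagaito proved the Gersten-type conjecture for mod $p$ \'etale motivic cohomology on smooth schemes over a discrete valuation ring of mixed characteristic $(0,p)$ containing the $p$-th roots of unity. We prove it, in the Zariski topology and without roots of unity, for strictly semistable families over a base with perfect residue field, provided that at most $p+2$ components of the closed fiber pass through each point. We also prove it modulo $p^{r}$ under a condition on the $p^{r}$-th cyclotomic extension. For smooth schemes and odd $p$, no condition on the base is needed. For $p=2$, the conjecture modulo $8$ is false, already for a discrete valuation ring.
\end{abstract}

\section{Introduction}

Let $A$ be a discrete valuation ring of mixed characteristic $(0,p)$ with fraction field $K$ and residue field $k$. Let $\X$ be a regular semistable family over $\spec(A)$, and let $\T_{r}(n)$ ($n\geq 0$, $r\geq 1$) be the $p$-adic \'etale Tate twist of Sato \cite{SaP}. When $\X$ is smooth, $\T_{r}(n)$ is the \'etale motivic complex $\Z/p^{r}(n)_{\et}$ (\cite{Ge}). For a local or semilocal ring $R$ of $\X$, the coniveau spectral sequence gives a complex
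\begin{align}\label{G}
0\to \HO^{s}(R,\T_{r}(n))
&\to \bigoplus_{x\in\spec(R)^{(0)}}\HO^{s}_{x}(R,\T_{r}(n)) \nonumber\\
&\to \bigoplus_{x\in\spec(R)^{(1)}}\HO^{s+1}_{x}(R,\T_{r}(n))\to\cdots .
\end{align}
The Gersten-type conjecture asks whether (\ref{G}) is exact. At points of the generic fiber this is the theorem of Bloch and Ogus. At points of the closed fiber, the closest earlier results are the following.

\begin{thm}\label{known}
Let $x$ be a point of the closed fiber. The complex (\ref{G}) is exact in each of the following cases.
\begin{itemize}
\item[(a)] (Geisser \cite{Ge}) $\X$ is smooth, $R=\mathcal{O}_{\X,x}$ and $s\leq n$.
\item[(b)] (Sakagaito \cite[Theorem 1.6]{Sak2}) $\X$ is smooth, $R=\mathcal{O}_{\X,x}$, $r=1$ and $\mu_{p}\subset A$.
\item[(c)] (L\"uders \cite{Lu}) $\X$ is smooth, $A$ is henselian, $k$ is perfect and $R=\mathcal{O}^{h}_{\X,x}$.
\item[(d)] (Sakagaito \cite{Sak3}) $R=\mathcal{O}^{h}_{\X,x}$ has dimension $2$, $r=1$ and $\mu_{p}\subset A$.
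\end{itemize}
\end{thm}

For general ramified regular local rings, Gersten injectivity fails for $K$-theory with finite coefficients (Feld \cite{Fe}). Our main result extends Theorem \ref{known} (b) to singular closed fibers, to higher powers of $p$ and to bases without roots of unity. No henselization is taken.

\begin{thm}\label{main}
Let $\X$ be an affine strictly semistable family over $\spec(A)$ such that at most $p+2$ irreducible components of the closed fiber pass through each point. Let $R$ be the semilocal ring of $\X$ at finitely many points of the closed fiber. Suppose that
\begin{itemize}
\item[(i)] the extension $K(\mu_{p^{r}})/K$ is cyclic;
\item[(ii)] either $\X$ is smooth, or $k$ is perfect and $K(\mu_{p^{r}})/K$ is tamely ramified.
\end{itemize}
Then (\ref{G}) is exact for all $n\geq 0$ and all $s$.
\end{thm}

The extension $K(\mu_{p})/K$ is always cyclic and tame, and (i) is automatic for odd $p$. Hence we obtain:

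\begin{cor}
The Gersten-type conjecture for $\T_{r}(n)$ holds in the Zariski topology, in all weights and degrees, in the following cases.
\begin{itemize}
\item[(1)] $r=1$, $k$ is perfect, and $\X$ is strictly semistable of relative dimension at most $p+1$.
\item[(2)] $p$ is odd and $\X$ is smooth, with $A$ and $r$ arbitrary.
\end{itemize}
\end{cor}

In \S\ref{Sgen} we prove that the motivic cohomology of $R[1/p]$ modulo $p^{r}$ vanishes above the weight (Theorem \ref{vanish}). The relevance of this vanishing was pointed out in \cite{Sak3}. A logarithmic form of the argument of Gillet and Levine \cite{GiL} confines these groups to a short range of degrees. We then show that they must cancel one another in the spectral sequence converging to $K$-theory, and that the range is too short for this. The second step uses left Kan extension from smooth algebras, a technique we take from \cite{LM}, \cite{EM} and \cite{Bo}.

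In \S\ref{Szero} we treat the extension by zero of $\mu_{p}^{\otimes m}$ from the generic fiber. The use of this sheaf to pass between weights, and the lifting of classes by the Bloch--Kato filtration, come from \cite{Sak2}. In \S\ref{Smain} we pass from $p$ to $p^{r}$ by a coflasque resolution \cite{CS} and prove Theorem \ref{main}. In \S\ref{Sex} we prove the following.

\begin{thm}\label{sharp} (Propositions \ref{ex1}, \ref{ex2} and \ref{ex3})
Theorem \ref{main} becomes false if any one of the conditions ``cyclic'', ``tamely ramified'' and ``strictly'' is omitted. In particular, the map $\HO^{2}(A,\Z/8)\to\HO^{2}(K,\Z/8)$ is not injective for the discrete valuation ring $A=\Z_{(2)}[\sqrt{6}]$.
\end{thm}

We have not been able to remove the bound $p+2$, and we do not claim that it is necessary. It enters the proof only through Theorem \ref{vanish}.

\subsection*{Notations}
For a scheme $S$, the set of points of codimension $c$ is $S^{(c)}$, the residue field at $x$ is $\kappa(x)$, and $\epsilon:S_{\et}\to S_{\Zar}$ is the change of sites. Cohomology is \'etale unless stated otherwise, and $\HM$ denotes motivic cohomology. A scheme is \emph{essentially smooth} if it is a localization of a smooth scheme.

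\section{Preliminary}

\subsection{The coniveau filtration}

Let $S$ be a noetherian scheme of finite dimension whose local rings are catenary and equidimensional. Let $F$ be a bounded below complex of Zariski sheaves on $S$. A complex of \'etale sheaves is regarded as such through $R\epsilon_{*}$.

Let $N^{c}=N^{c}(F)$ be the complex of global sections of the Godement resolution of $F$ whose support has codimension $\geq c$. Thus $N^{c}=N^{0}$ for $c\leq 0$. The functors $N^{c}$ are exact, and $\HO^{i}(N^{c}/N^{c+1})=\bigoplus_{x\in S^{(c)}}\HO^{i}_{x}(S,F)$. We write $\BO^{q}(F)$ for the Cousin complex, whose term of degree $c$ is $\bigoplus_{x\in S^{(c)}}\HO^{q+c}_{x}(S,F)$.

Following Deligne's d\'ecalage \cite[\S 1.3]{De}, define a subcomplex $D_{m}(F)\subset N^{0}$ by
\[
D_{m}(F)^{i}=\{a\in (N^{i-m})^{i}\mid da\in N^{i+1-m}\}.
\]
Then
\begin{equation}\label{HD}
\HO^{i}D_{m}(F)=\operatorname{Im}\bigl(\HO^{i}(N^{i-m})\to\HO^{i}(N^{i-m-1})\bigr).
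\end{equation}
In particular, $\HO^{i}D_{m}(F)=\HO^{i}(S,F)$ for $i\leq m$.

\begin{lem}\label{dec}
\begin{itemize}
\item[(a)] If $\BO^{q}(F)=0$ for $q>m$, then $\HO^{i}D_{m}(F)=\HO^{i}(S,F)$ for all $i$.
\item[(b)] If $\BO^{q}(F)=0$ for $q<m$, then $\HO^{i}D_{m}(F)=\HO^{i-m}(\BO^{m}(F))$ for all $i$.
\item[(c)] Let $F'\to F\to F''$ be a distinguished triangle such that $\BO^{m}(F)\to\BO^{m}(F'')$ is termwise surjective. Then there is a long exact sequence
\[
\cdots\to\HO^{i}D_{m}(F')\to\HO^{i}D_{m}(F)\to\HO^{i}D_{m}(F'')\to\HO^{i+1}D_{m}(F')\to\cdots .
\]
\end{itemize}
\end{lem}

\begin{proof}
Put $c=i-m$. In (a), the map $\HO^{i}(N^{c})\to\HO^{i}(N^{0})$ is surjective and $\HO^{i}(N^{c-1})\to\HO^{i}(N^{0})$ is injective. In (b), $\HO^{i}(N^{c})$ is the group of $c$-cocycles of $\BO^{m}(F)$, and its kernel in $\HO^{i}(N^{c-1})$ is the group of coboundaries. So both follow from (\ref{HD}).

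For (c), represent the triangle by a short exact sequence. It suffices to lift $a''\in D_{m}(F'')^{i}$ to $D_{m}(F)$. Choose a lift $a\in N^{c}(F)$. Modulo $N^{c+1}$, the element $da$ is a cocycle of $N^{c}(F')/N^{c+1}(F')$. Its class is the image of the class of $a''$ under a connecting map which vanishes by hypothesis. After subtracting an element of $N^{c}(F')$ from $a$, we therefore have $da\in N^{c+1}(F)$.
\end{proof}

\begin{defi}
We call $F$ \emph{$m$-effaceable} if $\HO^{i}D_{m}(F)=0$ for all $i>m$, both on $S$ and on $\spec(\mathcal{O}_{S,x})$ for every $x\in S$.
\end{defi}

By (\ref{HD}), this property passes to direct summands and to uniformly bounded below filtered colimits. If $F$ is $m$-effaceable for every $m$, then all maps $\HO^{i}(N^{c})\to\HO^{i}(N^{c-1})$ with $c\geq1$ vanish. Splicing the resulting short exact sequences shows that
\begin{equation}\label{splice}
0\to\HO^{q}(S,F)\to\BO^{q}(F)\quad\text{is exact for every }q.
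\end{equation}

\begin{lem}\label{dev}
Let $F'\to F\to F''$ be a distinguished triangle. Suppose that $F''$ is $m$-effaceable and that $\HO^{m}(\eta,F)\to\HO^{m}(\eta,F'')$ is surjective at every generic point $\eta$. Then the long exact sequence of Lemma \ref{dec} (c) exists on $S$ and on its local schemes. In particular:
\begin{itemize}
\item[(a)] If $F'$ is $m$-effaceable, then so is $F$.
\item[(b)] If $F$ is $m$-effaceable, then $F'$ is $m$-effaceable if and only if $\HO^{m}(F)\to\HO^{m}(F'')$ is surjective on $S$ and on its local schemes.
\end{itemize}
\end{lem}

\begin{proof}
Let $x\in S^{(c)}$ with $c\geq 1$. On $\spec(\mathcal{O}_{S,x})$ the map $\HO^{m+c}_{x}(F'')\to\HO^{m+c}(N^{c-1}(F''))$ is zero. So every element of $\HO^{m+c}_{x}(F'')$ is a boundary of classes at points of codimension $c-1$. By induction on $c$, the map $\BO^{m}(F)\to\BO^{m}(F'')$ is termwise surjective.
\end{proof}

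\begin{lem}\label{divisor}
Let $\iota:D\to S$ be a closed immersion of pure codimension one, and let $F'\to F\to\iota_{*}G$ be a distinguished triangle. Suppose that $F$ is $m$-effaceable on $S$ and $G$ is $m$-effaceable on $D$. If $\HO^{m}(S,F)\to\HO^{m}(D,G)$ is surjective, and the same holds on the local schemes of $S$, then $F'$ is $m$-effaceable.
\end{lem}

\begin{proof}
By (\ref{HD}) we have $\HO^{i}D_{m}(\iota_{*}G[-1])=\HO^{i-1}D_{m}(G)$. Apply the long exact sequence of Lemma \ref{dev} to $\iota_{*}G[-1]\to F'\to F$.
\end{proof}

We recall the results in equal characteristic.

\begin{thm}\label{equi}
Let $S$ be semilocal and essentially smooth over an infinite field.
\begin{itemize}
\item[(a)] (Bloch--Ogus, Gabber; see \cite{CHK}) In characteristic $0$, every torsion sheaf pulled back from the base field is $m$-effaceable for all $m$.
\item[(b)] (\cite{GS}, \cite{CHK}, \cite{Sh}) In characteristic $p$, the sheaf $W_{r}\Omega^{q}_{S,\log}$ is $m$-effaceable for all $m$, and its complex $\BO^{0}$ is the Gersten complex of $K^{M}_{q}/p^{r}$.
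\item[(c)] (\cite{Ke}, \cite{GeL}) In characteristic $p$ and for $q\geq1$, the group $\HO^{0}(S,W_{r}\Omega^{q}_{S,\log})$ is generated by symbols of units.
\end{itemize}
\end{thm}

\subsection{Semistable semilocal schemes}

We shall make finite extensions of the base. So, until the proof of Theorem \ref{main} at the end of \S\ref{Smain}, $A$ is a semilocal Dedekind domain whose fraction field $K$ has characteristic $0$ and whose residue fields are \emph{infinite} of characteristic $p$. Let $\pi$ generate its Jacobson radical.

A regular scheme $\X$, flat and of finite type over $A$, is \emph{strictly semistable} if $V(\pi)$ is reduced and every nonempty intersection of $c$ distinct components of $V(\pi)$ is smooth over $A/\pi$ and has codimension $c$ in $\X$.

Throughout, $X=\spec(R)$ is the semilocalization of an integral affine strictly semistable $\X$ at finitely many points of $V(\pi)$. We write
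\[
U=\spec(R[1/\pi])\xrightarrow{\ j\ }X\xleftarrow{\ \iota\ }Y=\spec(R/\pi).
\]
Since $R$ is factorial, $\pi=T_{1}\cdots T_{a}$, where the $Y_{i}=V(T_{i})$ are the components of $Y$. Put $Y_{I}=\bigcap_{i\in I}Y_{i}$; it need not be connected. Let $b(X)$ be the largest $|I|$ with $Y_{I}\neq\emptyset$. If $b(X)=1$, then $X$ is essentially smooth over $A$. If $b(X)>1$, we assume that the residue fields of $A$ are perfect.

The local schemes of $X$ at points of $Y$ are of the same kind, and those at points of $U$ are covered by Theorem \ref{equi} (a). For this reason we check effaceability below only on $X$ itself.

Fix $r$. For a locally closed subscheme $S\subset Y$, let $\mathcal{G}_{q}(S)$ be the complex
\[
\bigoplus_{y\in S^{(0)}}K^{M}_{q}(\kappa(y))/p^{r}\to\bigoplus_{y\in S^{(1)}}K^{M}_{q-1}(\kappa(y))/p^{r}\to\cdots,
\]
and put $\mathcal{Z}_{q}(Y)=\HO^{0}(\mathcal{G}_{q}(Y))$.

\begin{lem}\label{kato}
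$\HO^{i}(\mathcal{G}_{q}(Y))=0$ for $i>0$.
\end{lem}

\begin{proof}
For $I\neq\emptyset$ and $J$ disjoint from $I$, put $S_{I,J}=Y_{I}\setminus\bigcup_{l\in J}Y_{l}$. The complexes $\mathcal{G}_{q}(S_{I,J})$ are exact in positive degrees. For $J=\emptyset$ this is Theorem \ref{equi} (b). The general case follows by induction on $|J|$ from
\[
0\to\mathcal{G}_{q-1}(S_{I\cup\{l\},J})[-1]\to\mathcal{G}_{q}(S_{I,J})\to\mathcal{G}_{q}(S_{I,J\cup\{l\}})\to0 .
\]
Finally, $\mathcal{G}_{q}(Y)$ is a successive extension of the complexes $\mathcal{G}_{q}(S_{\{i\},\{1,\dots,i-1\}})$.
\end{proof}

\subsection{$p$-adic \'etale Tate twists and vanishing cycles}

The complex $\T_{r}(n)$ is concentrated in degrees $[0,n]$ and restricts to $\mu_{p^{r}}^{\otimes n}$ on $U$. The map $\T_{r}(n)\to Rj_{*}\mu_{p^{r}}^{\otimes n}$ is an isomorphism on $\mathcal{H}^{i}$ for $i<n$.

\begin{thm}\label{purity} (\cite[Theorems 1.1.1 and 4.4.7]{SaP}, \cite[\S 3]{SaR})
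Let $x\in Y\cap X^{(c)}$. Then $\HO^{i}_{x}(X,\T_{r}(n))=0$ for $i<n+c$, and $\HO^{n+c}_{x}(X,\T_{r}(n))\simeq K^{M}_{n-c}(\kappa(x))/p^{r}$. The differentials of $\BO^{n}(\T_{r}(n))$ are the tame symbols up to sign.
\end{thm}

Consequently $\HO^{i}(X,\T_{r}(n))=\HO^{i}(U,\mu_{p^{r}}^{\otimes n})$ for $i<n$, and there is an exact sequence
\begin{equation}\label{tame}
0\to\HO^{n}(X,\T_{r}(n))\to\HO^{n}(U,\mu_{p^{r}}^{\otimes n})\xrightarrow{\ \partial\ }\mathcal{Z}_{n-1}(Y).
\end{equation}

Put $M^{m}=\iota^{*}R^{m}j_{*}\mu_{p}^{\otimes m}$. Let $\omega^{q}$ be the sheaf of absolute logarithmic $q$-forms on $Y$, which is $\Omega^{q}_{Y/\Z}$ if $b(X)=1$. As an $\mathcal{O}_{Y}$-module it is generated by the forms $d\log u_{1}\wedge\cdots\wedge d\log u_{q}$ with $u_{i}\in\mathcal{O}(U)^{\times}$. There is an exact sequence of \'etale sheaves
\begin{equation}\label{cartier}
0\to\omega^{q}_{\log}\to\omega^{q}\xrightarrow{C^{-1}-1}\omega^{q}/d\omega^{q-1}\to0 .
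\end{equation}
For a strict normal crossing scheme $D$ of characteristic $p$ with components $D_{i}$, put
\[
\lambda^{m}_{D}=\operatorname{Ker}\Bigl(\bigoplus_{i}\Omega^{m}_{D_{i},\log}\to\bigoplus_{i<l}\Omega^{m}_{D_{i}\cap D_{l},\log}\Bigr).
\]
This sheaf is \'etale locally generated by symbols of units of $D$ (\cite[\S 2]{SaR}).

\begin{thm}\label{BKH} (Bloch--Kato \cite[Corollary 1.4.1]{BK}, Hyodo \cite{Hy}, Sato \cite[Theorems 3.3.7 and 3.4.2]{SaP})
There is a subsheaf $U^{1}M^{m}\subset M^{m}$ with the following properties.
\begin{itemize}
\item[(a)] $U^{1}M^{m}$ has a finite filtration whose graded pieces are quotients of $\omega^{m-1}$ or $\omega^{m-2}$ by the exact or by the closed forms. The form $\bar{w}\,d\log u_{1}\wedge\cdots$ corresponds to a symbol $\{1+\pi^{e}w,u_{1},\dots\}$ or $\{1+\pi^{e}w,u_{1},\dots,\pi\}$ with $e\geq1$.
\item[(b)] There is an exact sequence $0\to\omega^{m-1}_{\log}\to M^{m}/U^{1}M^{m}\to\omega^{m}_{\log}\to0$. The second map is $d\log$, and the first is given by symbols with last entry $\pi$.
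\item[(c)] There is an exact sequence $0\to U^{1}M^{m}\to\mathcal{H}^{m}(\iota^{*}\T_{1}(m))\to\lambda^{m}_{Y}\to0$, in which the last map is $d\log$ on symbols of units.
\end{itemize}
\end{thm}

For a $p$-torsion sheaf $F$ on $Y_{\et}$ and $y\in Y^{(c)}$ we have
\begin{equation}\label{cd}
\HO^{i}(Y,F)=0\quad(i>1),\qquad \HO^{i}_{y}(Y,F)=0\quad(i>c+1).
\end{equation}
Both bounds improve by one if $F$ is quasi-coherent (see \cite[Corollaries 3.2 and 3.3]{Sak2} and their proofs). The graded pieces in Theorem \ref{BKH} (a) are quasi-coherent for the module structure given by Frobenius. So the improved bounds hold for $U^{1}M^{m}$.

\subsection{$K$-theory and syntomic cohomology}\label{Kfacts}

For a ring $P$, let $\Syn(P,n)$ be the syntomic complex of \cite{BL} with coefficients $\Z/p^{r}(n)$. It commutes with filtered colimits. It agrees with $R\Gamma(P,\T_{r}(n))$ in the smooth and semistable cases (\cite[Theorem 5.8]{BM}). We use the following results.

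\begin{itemize}
\item[(K1)] (\cite{Le}, \cite{Ba}, \cite{BEM}) On smooth $A$-algebras $P$, the spectrum $K(P)/p^{r}$ has a functorial decreasing filtration $\Fil^{n}(P)$, $n\geq0$. Its graded pieces are the motivic complexes $\Z/p^{r}(n)(P)[2n]$. The connectivity of $\Fil^{n}(P)$ tends to infinity with $n$, uniformly for bounded $\dim P$. We extend the filtration to ind-smooth algebras by colimits.

\item[(K2)] (\cite[Theorem 1.2]{Ge}, \cite{V}) On smooth $A$-schemes there is a natural equivalence $\Z/p^{r}(n)\simeq\tau_{\leq n}R\epsilon_{*}\T_{r}(n)$.

\item[(K3)] (\cite{Ri}) For $\ell$ prime to $p$, the Adams operation $\psi^{\ell}$ acts on the resulting spectral sequence of a smooth $K$-algebra, by $\ell^{n}$ in weight $n$.

\item[(K4)] (\cite[Example A.0.6]{EHKSY}, \cite[\S 8.4]{BL}) Connective $K$-theory and $\Syn(-,n)$ are left Kan extended from smooth $\Z$-algebras.

\item[(K5)] (\cite[Theorem 5.2]{AMMN} with \cite{Ga}; see \cite{Bo}) If $(P,J)$ is a henselian pair, then $\tau_{>n}\Syn(P,n)\simeq\tau_{>n}\Syn(P/J,n)$.
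\end{itemize}

\section{Motivic cohomology of the generic fiber}\label{Sgen}

In this section we study the groups
\[
L^{e}_{r}(n)=\HM^{n+e}(U,\Z/p^{r}(n))\qquad(e\geq1).
\]

\begin{prop}\label{moving}
Let $M$ be a cycle module over $K$ in the sense of Rost \cite{Ro}. Then $A^{c}(U,M)=0$ for $c\geq b(X)$.
\end{prop}

\begin{proof}
Let $\alpha$ be a cocycle of codimension $c$ on $U$. Shrink $\X$ so that $\alpha$ is a cocycle on $\X_{K}$ and $\pi=T_{1}\cdots T_{a}$ on $\X$. Let $d$ be the relative dimension of $\X$, and let $Z\subset\X$ be the reduced closure of the support of $\alpha$. The closed fiber of $Z$ has dimension at most $d-c$.

\emph{Step 1: a logarithmic product.} Let $\mathbb{T}\subset\mathbb{G}_{m}^{a}$ be the torus $u_{1}\cdots u_{a}=1$. Put
\[
\Pi=\{(y,z,u)\in X\times_{A}Z\times\mathbb{T}\mid T_{i}(y)=u_{i}T_{i}(z)\text{ for all }i\},
\]
with projections $g:\Pi\to X$ and $h:\Pi\to Z$. Let $\Delta\subset\Pi$ be the image of $Z\cap X$ under $z\mapsto(z,z,1)$. Let $x$ be a closed point of $Z\cap X$, put $\delta_{x}=(x,x,1)$, and let $I=\{i\mid x\in Y_{i}\}$.

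We claim that $h$ is essentially smooth of relative dimension $d$ at $\delta_{x}$. It is a base change of
\[
X\times\mathbb{T}\to\spec A[t_{1},\dots,t_{a}]/(t_{1}\cdots t_{a}-\pi),\qquad t_{i}\mapsto u_{i}^{-1}T_{i}.
\]
The $t_{i}$ with $i\in I$ form a regular sequence on both sides. Modulo this sequence, the morphism becomes $Y_{I}\times\mathbb{T}\to\mathbb{A}^{a-|I|}_{A/\pi}$. This is essentially smooth near $(x,1)$, because $I\neq\emptyset$ and the $T_{i}$ with $i\notin I$ are units at $x$. The claim follows from the local criterion of flatness.

On the fiber $g^{-1}(x)$, the coordinates $u_{i}$ with $i\notin I$ are determined by $z$. Hence
\begin{equation}\label{fibdim}
\dim g^{-1}(x)\leq(d-c)+(|I|-1)\leq d-1 .
\end{equation}

\emph{Step 2: a relative curve.} Let $\mathcal{I}$ be the ideal of $\Delta$ and $\mathfrak{m}$ the maximal ideal at $\delta_{x}$. Then $\mathcal{I}/\mathfrak{m}\mathcal{I}$ has dimension $d$, and $\Delta\cap g^{-1}(x)=\{\delta_{x}\}$. By (\ref{fibdim}) and prime avoidance, we can choose $f_{1},\dots,f_{d-1}\in\mathcal{I}$ which are independent in $\mathcal{I}/\mathfrak{m}\mathcal{I}$ and for which $\delta_{x}$ is isolated in $V(f_{1},\dots,f_{d-1})\cap g^{-1}(x)$. These properties persist if the $f_{i}$ are changed modulo $\mathfrak{m}^{N}\mathcal{I}$ for large $N$. By the Chinese remainder theorem, one choice works for all $x$.

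Let $C\subset V(f_{1},\dots,f_{d-1})$ be the open set on which $g$ is quasi-finite and $h$ is essentially smooth of relative dimension one. It contains $\Delta$ as an effective Cartier divisor. By Zariski's main theorem, $C$ is a dense open subscheme of some $\bar{C}$ with $\bar{g}:\bar{C}\to X$ finite. The divisor $\Delta$ is closed in $\bar{C}$, since it is finite over $X$. As $\bar{C}$ is semilocal, the ideal of $\Delta$ has a generator $t$ which equals $1$ on the reduced scheme $\bar{C}\setminus C$.

\emph{Step 3: the boundary.} Consider the chain $\{t\}\cdot h^{*}\alpha$ on $\bar{C}_{K}$. Its residue along $\Delta_{K}$ is $\alpha$. At any other point $w$ of codimension one, its residue is $-\{t(w)\}\cdot\partial_{w}(h^{*}\alpha)$. This vanishes for $w\in C$ because $h^{*}\alpha$ is a cocycle, and for $w\notin C$ because $t(w)=1$. Since $\bar{g}$ is finite, $\alpha$ is the boundary of $\bar{g}_{*}(\{t\}\cdot h^{*}\alpha)$.
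\end{proof}

\begin{cor}\label{range}
\begin{itemize}
\item[(a)] $L^{e}_{r}(n)=0$ for $e\geq b(X)$.
\item[(b)] If $b(X)=1$, then $\Z/p^{r}(n)(R)\simeq\tau_{\leq n}\Syn(R,n)$, and $\Fil^{n}(R)$ is $n$-connective.
\end{itemize}
\end{cor}

\begin{proof}
By (K2), the group $L^{e}_{r}(n)$ is filtered by subquotients of
\[
\HO^{e+i}_{\Zar}(U,R^{n-i}\epsilon_{*}\mu_{p^{r}}^{\otimes n})\qquad(i\geq0).
\]
These are cohomology groups of Rost complexes by Theorem \ref{equi} (a). This proves (a).

For (b), use the localization sequence (\cite{Le})
\[
\HM^{i-2}(Y,\Z/p^{r}(n-1))\to\HM^{i}(X,\Z/p^{r}(n))\to\HM^{i}(U,\Z/p^{r}(n)).
\]
The right group vanishes for $i>n$ by (a). The left group vanishes for $i>n+1$ by \cite{GeL} and Theorem \ref{equi} (b). For $i=n+1$ it is generated, by Theorem \ref{equi} (c), by the boundaries of symbols $\{T_{l},u_{2},\dots,u_{n}\}$ with $u_{2},\dots,u_{n}\in R^{\times}$. Hence the middle group vanishes for $i>n$. Now apply (K2) and (K1).
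\end{proof}

The next proposition holds for every value of $b(X)$.

\begin{prop}\label{cancel}
The map $\partial$ in (\ref{tame}) is surjective. Moreover, there is a spectral sequence with initial terms $E(n,e)$ for $n,e\geq0$ and differentials
\[
E(n,e)\to E(n+l,e+l+1)\qquad(l\geq1),
\]
which receives a morphism from the motivic spectral sequence for $K(U)/p^{r}$ and has the following properties.
\begin{itemize}
\item[(a)] The maps $L^{e}_{r}(n)\to E(n,e)$ are bijective for $e\geq1$.
\item[(b)] All differentials vanish on $E(n,0)$.
\item[(c)] $E_{\infty}(n,e)=0$ for $e\geq1$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: a filtration on $K(R)/p^{r}$.} Put $P_{-1}=R$. Let $P_{i+1}$ be the henselization of the polynomial $A$-algebra on the set $P_{i}$, along the kernel of its map to $R$. This standard construction gives a simplicial resolution $P_{\bullet}\to R$, functorial in $R$. Each $P_{i}$ with $i\geq 0$ is a filtered colimit of finite products of rings to which Corollary \ref{range} (b) applies.

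A map from a smooth $\Z$-algebra $B$ lifts along any henselian surjection. So $\operatorname{Hom}(B,P_{\bullet})\to\operatorname{Hom}(B,R)$ is a trivial Kan fibration. By (K4), the geometric realizations satisfy
\[
|K(P_{\bullet})|\simeq K(R),\qquad|\Syn(P_{\bullet},n)|\simeq\Syn(R,n).
\]
By (K5), the simplicial object $\tau_{>n}\Syn(P_{\bullet},n)$ is constant with value $\tau_{>n}\Syn(R,n)$. Hence
\[
|\tau_{\leq n}\Syn(P_{\bullet},n)|\simeq\tau_{\leq n}R\Gamma(X,\T_{r}(n)).
\]
Therefore $|\Fil^{n}(P_{\bullet})|$ is a filtration of $K(R)/p^{r}$ by $n$-connective spectra, with graded pieces $(\tau_{\leq n}R\Gamma(X,\T_{r}(n)))[2n]$.

\emph{Step 2: the cone.} The ring $R[1/\pi]$ is ind-smooth over $A$, so we may form
\[
W^{n}=\operatorname{Cone}\bigl(|\Fil^{n}(P_{\bullet})|\to\Fil^{n}(R[1/\pi])\bigr).
\]
Its connectivity tends to infinity with $n$. Let $E$ be the strongly convergent spectral sequence of $W^{\bullet}$, indexed by $E(n,e)=\pi_{n-e}(W^{n}/W^{n+1})$. By (K2) and (\ref{tame}),
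\[
E(n,e)=0\quad(e<0),\qquad E(n,0)=\operatorname{Im}(\partial)\subset\mathcal{Z}_{n-1}(Y),
\]
and (a) holds.

By Quillen's localization theorem, $\pi_{m}W^{0}=G_{m-1}(Y;\Z/p^{r})$. By \cite{GeL}, the rows of the Brown--Gersten--Quillen spectral sequence of $Y$ with $\Z/p^{r}$-coefficients are the complexes $\mathcal{G}_{q}(Y)$. So Lemma \ref{kato} gives $\pi_{m}W^{0}=\mathcal{Z}_{m-1}(Y)$.

\emph{Step 3: the edge map.} We claim that the composite
\[
\mathcal{Z}_{m-1}(Y)=\pi_{m}W^{0}\to E(m,0)\subset\mathcal{Z}_{m-1}(Y)
\]
is the identity, up to a sign depending only on $m$. The construction is compatible with localization at the generic points of $Y$, and $\mathcal{Z}_{m-1}(Y)$ injects into the sum of its values at those points. So we may suppose that $R$ is a discrete valuation ring.

In that case $\pi_{m}W^{0}$ is generated by the images of the symbols $\{\pi,u_{2},\dots,u_{m}\}$ of the fraction field, with $u_{i}\in R^{\times}$. Such a symbol lifts to $\Fil^{m}$, and its class in the graded piece is the corresponding Galois symbol. Both boundary maps send it to $\pm\{\bar{u}_{2},\dots,\bar{u}_{m}\}$. This proves the claim.

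Thus $\partial$ is surjective and the edge map is bijective. The latter gives (b) and (c).
\end{proof}

\begin{thm}\label{vanish}
If $b(X)\leq p+2$, then $\HM^{i}(U,\Z/p^{r}(n))=0$ for all $i>n$ and all $r$.
\end{thm}

\begin{proof}
By Corollary \ref{range} (a), we have $L^{e}_{r}(n)=0$ for $e\geq p+2$. Let $\ell>1$ be a primitive root modulo $p$. By (K3), a differential of the motivic spectral sequence of $U$ which raises the weight by $l$ is killed by $\ell^{l}-1$. It therefore vanishes unless $p-1$ divides $l$, and in that case it raises $e$ by at least $p$.

By Proposition \ref{cancel} (a) and (b), the only differential of $E$ which can be nonzero is thus
\[
d:L^{1}_{r}(n)\to L^{p+1}_{r}(n+p-1),
\]
and $(\ell^{p-1}-1)d=0$. By Proposition \ref{cancel} (c), the map $d$ is bijective and $L^{e}_{r}(n)=0$ for $2\leq e\leq p$. Here the groups of negative weight are zero.

Put $L^{e}_{\infty}(n)=\varinjlim_{r}L^{e}_{r}(n)$. Then $L^{p}_{\infty}(n)=0$, and $L^{p+1}_{\infty}(n)$ is killed by $\ell^{p-1}-1$. In the exact sequence
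\[
0=L^{p}_{\infty}(n)\to L^{p+1}_{1}(n)\to L^{p+1}_{\infty}(n)\xrightarrow{\ p\ }L^{p+1}_{\infty}(n)\to L^{p+2}_{1}(n)=0,
\]
the $p$-primary group $L^{p+1}_{\infty}(n)$ is divisible and of finite exponent, hence zero. So $L^{p+1}_{1}(n)=0$ for all $n$. Since $d$ is bijective, also $L^{1}_{1}(n)=0$. This proves the case $r=1$, and the general case follows by induction on $r$.
\end{proof}

\begin{cor}\label{weight}
If $b(X)\leq p+2$, then $Rj_{*}\mu_{p^{r}}^{\otimes n}$ and $\T_{r}(n)$ are $n$-effaceable on $X$.
\end{cor}

\begin{proof}
Let $F=R\epsilon_{*}\mu_{p^{r}}^{\otimes n}$ on $U$. By the Bloch--Ogus resolution, $\BO^{q}(\tau_{\leq n}F)=0$ for $q>n$, and $\BO^{q}(\tau_{>n}F)=0$ for $q\leq n$. Lemma \ref{dec} and (K2) give
\[
\HO^{i}D_{n}(Rj_{*}\mu_{p^{r}}^{\otimes n})=\HO^{i}D_{n}(F)=\HM^{i}(U,\Z/p^{r}(n)),
\]
which vanishes for $i>n$.

Now apply Lemma \ref{dec} (c) to $\iota_{*}R\iota^{!}\T_{r}(n)\to\T_{r}(n)\to Rj_{*}\mu_{p^{r}}^{\otimes n}$. By Theorem \ref{purity} and Lemma \ref{dec} (b),
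\[
\HO^{i}D_{n}(\iota_{*}R\iota^{!}\T_{r}(n))=\HO^{i-n-1}(\mathcal{G}_{n-1}(Y)).
\]
So $\HO^{i}D_{n}(\T_{r}(n))$ vanishes for $i>n+1$ by Lemma \ref{kato}. For $i=n+1$ it is the cokernel of $\partial$, which is zero.
\end{proof}

\section{The extension by zero modulo $p$}\label{Szero}

For henselian local rings, part (b) of the next lemma is contained in \cite[Theorem 1.1]{Sak3}.

\begin{lem}\label{lambda}
Let $D$ be a semilocalization of an affine strict normal crossing variety over an infinite field of characteristic $p$. Suppose that the field is perfect if $D$ is singular. Let $m\geq1$.
\begin{itemize}
\item[(a)] $\HO^{0}(D,\lambda^{m}_{D})$ is generated by symbols of units of $D$.
\item[(b)] $\lambda^{m}_{D}$ is $0$-effaceable.
\end{itemize}
\end{lem}

\begin{proof}
The smooth case is Theorem \ref{equi}. For a strict normal crossing divisor $D$ on a smooth scheme $S$, define $\Omega^{m}_{S|D}$ by the exact sequence
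\begin{equation}\label{rel}
0\to\Omega^{m}_{S|D}\to\Omega^{m}_{S,\log}\to\lambda^{m}_{D}\to0 .
\end{equation}

(a) The fibers of $\Omega^{1}_{D}$ have dimension at most one more than its generic rank. Hence we can embed $D$ as a divisor in a semilocal essentially smooth $S$, by imposing suitable equations in an ambient affine space. Replace $S$ by its henselization along $D$, and let $J$ be the ideal of $D$. Theorem \ref{equi} (c) remains valid for $S$ by a limit argument. By (\ref{rel}), it suffices to show that $\HO^{1}(S,\Omega^{m}_{S|D})=0$.

The forms whose pull-back to every component of $D$ vanishes make up the sheaf $\mathcal{N}=J\cdot\Omega^{m}_{S}(\log D)$. Let $\bar{\mathcal{N}}$ be its image in $\Omega^{m}_{S}/d\Omega^{m-1}_{S}$. Both are quasi-coherent through Frobenius. Their sections are sums of forms $w\theta$, where $w\in J$ and $\theta$ is a product of logarithmic differentials of units of $S\setminus D$. We have
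\[
(C^{-1}-1)(w\theta)=(w^{p}-w)\theta .
\]
So there is an exact sequence $0\to\Omega^{m}_{S|D}\to\mathcal{N}\to\bar{\mathcal{N}}\to0$ of \'etale sheaves. The map $w\mapsto w^{p}-w$ is surjective on $J$, since the pair is henselian. Hence $\mathcal{N}(S)\to\bar{\mathcal{N}}(S)$ is surjective. As $\HO^{1}(S,\mathcal{N})=0$, this proves (a).

(b) We use induction on the dimension and on the number of components. Write $D=D_{1}\cup D'$, where $D_{1}$ is a component and $D'$ is the union of the others. Put $D''=D_{1}\cap D'$. By (a), the induction hypothesis and Lemma \ref{divisor}, the sheaf $\Omega^{m}_{D_{1}|D''}$ is $0$-effaceable. Now apply Lemma \ref{dev} (a) to
\[
0\to\Omega^{m}_{D_{1}|D''}\to\lambda^{m}_{D}\to\lambda^{m}_{D'}\to0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lift}
Suppose that $\mu_{p}\subset A$ and $m\geq1$. Then the map
\[
\HO^{m}(X,\T_{1}(m))\to\HO^{m}(Y,\iota^{*}\T_{1}(m))
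\]
is surjective.
\end{lem}

\begin{proof}
Fix a primitive $p$-th root of unity. By (\ref{cd}), there is an exact sequence
\[
0\to\HO^{1}(Y,M^{m-1})\to\HO^{m}(Y,\iota^{*}\T_{1}(m))\to\HO^{0}(Y,\mathcal{H}^{m}(\iota^{*}\T_{1}(m))).
\]
By Theorem \ref{BKH} (a), (c) and Lemma \ref{lambda} (a), the right group is generated by two kinds of symbols: symbols of units of $R$, and symbols $\{1+\pi^{e}w,u_{2},\dots,u_{m}\}$ with $e\geq1$, $w\in R$ and $u_{i}\in\mathcal{O}(U)^{\times}$. These have trivial tame symbols. So they come from $\HO^{m}(X,\T_{1}(m))$ by (\ref{tame}).

For $w\in R$, let $\chi_{w}\in\HO^{1}(Y,\Z/p)$ be the Artin--Schreier class of $\bar{w}$. By (\ref{cartier}), the group $\HO^{1}(Y,\omega^{q}_{\log})$ is generated by the classes $\chi_{w}\cup(d\log u_{1}\wedge\cdots\wedge d\log u_{q})$. Since $\HO^{1}(Y,U^{1}M^{m-1})=0$, Theorem \ref{BKH} (b) shows that $\HO^{1}(Y,M^{m-1})$ is generated by the products
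\[
\chi_{w}\cup\{u_{1},\dots,u_{m-1}\},\qquad u_{i}\in\mathcal{O}(U)^{\times}.
\]
The symbol lies in $\HO^{m-1}(U,\mu_{p}^{\otimes m})=\HO^{m-1}(X,\T_{1}(m))$. The class $\chi_{w}$ lifts to $\HO^{1}(X,\Z/p)$ through the cyclic \'etale cover
\[
\frac{(1+(\zeta_{p}-1)v)^{p}-1}{(\zeta_{p}-1)^{p}}=w,
\]
whose reduction is $v^{p}-v=\bar{w}$. So these products lift as well.
\end{proof}

\begin{prop}\label{zero}
Suppose that $b(X)\leq p+2$ and $\mu_{p}\subset A$. Then $j_{!}\mu_{p}^{\otimes m}$ is $m$-effaceable for every $m\geq1$.
\end{prop}

\begin{proof}
Let $G$ be the fiber of $\iota^{*}\T_{1}(m)\to\lambda^{m}_{Y}[-m]$. It is concentrated in degrees $\leq m$, and $\mathcal{H}^{m}(G)=U^{1}M^{m}$. By (\ref{cd}) and the remark following it, $\BO^{q}(G)=0$ and $\HO^{q}(Y,G)=0$ for $q>m$. So $G$ is $m$-effaceable by Lemma \ref{dec} (a).

The vanishing of $\BO^{m+1}(G)$ also gives the surjectivity at generic points required in Lemma \ref{dev}. That lemma and Lemma \ref{lambda} (b) show that $\iota^{*}\T_{1}(m)$ is $m$-effaceable on $Y$. By Corollary \ref{weight} and Lemma \ref{lift}, we may now apply Lemma \ref{divisor} to
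\[
j_{!}\mu_{p}^{\otimes m}\to\T_{1}(m)\to\iota_{*}\iota^{*}\T_{1}(m).\qedhere
\]
\end{proof}

\section{The Gersten-type conjecture for $\T_{r}(n)$}\label{Smain}

So far the twist has been equal to the index $m$. The next proposition separates the two.

\begin{prop}\label{twist}
Suppose that $b(X)\leq p+2$ and that $K(\mu_{p^{r}})/K$ is cyclic. If $b(X)>1$, suppose also that this extension is tamely ramified over $A$. Then, for every $n$, the complex $Rj_{*}\mu_{p^{r}}^{\otimes n}$ is $m$-effaceable for all $m$, and $j_{!}\mu_{p^{r}}^{\otimes n}$ is $m$-effaceable for all $m\geq1$.
\end{prop}

\begin{proof}
For $m<0$, the assertion on $Rj_{*}$ follows from purity on $U$ and Lemma \ref{dec} (b). So let $\Phi=Rj_{*}$ and $m\geq0$, or let $\Phi=j_{!}$ and $m\geq1$. For a finite flat morphism $f:X'\to X$, the functor $f_{*}$ commutes with $\Phi$, and $\HO^{i}D_{m}(f_{*}F)=\HO^{i}D_{m}(F)$.

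\emph{Step 1: reduction to the case $\mu_{p}\subset A$.} Put
\[
R_{1}=R[S_{1},\dots,S_{a}]/(S_{1}^{p-1}-T_{1},\dots,S_{a}^{p-1}-T_{a}).
\]
This is an algebra over $A_{1}=A[\pi^{1/(p-1)}]$ through $\pi^{1/(p-1)}\mapsto S_{1}\cdots S_{a}$. The scheme $V(S_{i}\mid i\in I)$ is a tame Kummer cover of $Y_{I}$ along a strict normal crossing divisor, so it is essentially smooth over $A/\pi$. Hence $R_{1}$ is strictly semistable over $A_{1}$, with the same value of $b$.

By Abhyankar's lemma, $\mu_{p}$ lies in a finite \'etale extension $A_{2}$ of $A_{1}$ of degree dividing $p-1$. The cover $\spec(R_{1}\otimes_{A_{1}}A_{2})\to X$ is finite flat of degree prime to $p$, and it is \'etale over $U$. So $\Phi\mu_{p^{r}}^{\otimes n}$ is a direct summand of the direct image of the same object on the cover. We may therefore suppose that $\mu_{p}\subset A$.

Now $\Gamma=\operatorname{Gal}(K(\mu_{p^{r}})/K)$ is a cyclic $p$-group, and the extension is unramified if $b(X)>1$. Let $A'$ be the normalization of $A$ in an intermediate field. In both cases, every component of $X\otimes_{A}A'$ is strictly semistable over $A'$, with $b\leq b(X)$.

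\emph{Step 2: permutation lattices.} For a $\Gamma$-lattice $P$, put
\[
P_{s}=P\otimes\mu_{p^{s}}^{\otimes m},\qquad P_{\infty}=P\otimes\Q_{p}/\Z_{p}(m).
\]
Suppose that $P$ is a direct summand of a permutation lattice. Corollary \ref{weight} and Proposition \ref{zero}, applied to the schemes $X\otimes_{A}A'$, show that $\Phi P_{1}$ is $m$-effaceable.

At the generic point of $X$, the map $\HO^{m}(P_{s+1})\to\HO^{m}(P_{1})$ is surjective and $\HO^{m}(P_{\infty})$ is divisible, by the norm residue theorem \cite{V}. Apply Lemma \ref{dev} (a) to $0\to P_{s}\to P_{s+1}\to P_{1}\to0$. By induction, all the $\Phi P_{s}$ are $m$-effaceable, and so is $\Phi P_{\infty}$. Next apply Lemma \ref{dev} (b) to
\[
0\to P_{1}\to P_{\infty}\xrightarrow{\ p\ }P_{\infty}\to0 .
\]
It shows that $\HO^{m}(\Phi P_{\infty})$ is divisible on $X$ and on its local schemes.

\emph{Step 3: a coflasque resolution.} Let $M=\mu_{p^{r}}^{\otimes(n-m)}$. Choose an exact sequence of $\Gamma$-modules
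\[
0\to Q\to P\to M\to0
\]
in which $P$ is a permutation lattice and $P^{H}\to M^{H}$ is surjective for every subgroup $H$. Then $\HO^{1}(H,Q)=0$ for all $H$. Since $\Gamma$ is cyclic, $Q$ is a direct summand of a permutation lattice, by the theorem of Endo and Miyata (see \cite[\S 1]{CS}). Tensoring with $\Q_{p}/\Z_{p}(m)$ gives an exact sequence
\[
0\to\mu_{p^{r}}^{\otimes n}\to Q_{\infty}\to P_{\infty}\to0 .
\]
Multiplication by $p^{r}$ on $P$ factors through $Q$. By the divisibility in Step 2, the map $\HO^{m}(\Phi Q_{\infty})\to\HO^{m}(\Phi P_{\infty})$ is surjective on $X$ and on its local schemes, including the generic point. The assertion now follows from Step 2 and Lemma \ref{dev} (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{splice}), it suffices to show that $\T_{r}(n)$ is $m$-effaceable on $X=\spec(R)$ for every $m$.

Suppose first that $k$ is finite. Choose a prime $\ell\neq p$ and a tower of discrete valuation rings $A_{i}$, finite \'etale of degree $\ell^{i}$ over $A$. Their union $A_{\infty}$ is a discrete valuation ring with infinite perfect residue field. The ring $R\otimes_{A}A_{\infty}$ is semilocal, since the residue fields of $R$ at its maximal ideals are finitely generated over $k$. Conditions (i) and (ii) are preserved. By the trace, the groups $\HO^{i}(N^{c}(\T_{r}(n)))$ inject into the corresponding groups over $A_{\infty}$. So we may suppose that $k$ is infinite, and also that $X$ is connected.

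If $m<n$, Theorem \ref{purity} and Lemma \ref{dec} (b), (c) give
\[
\HO^{i}D_{m}(\T_{r}(n))=\HO^{i}D_{m}(Rj_{*}\mu_{p^{r}}^{\otimes n}),
\]
and Proposition \ref{twist} applies. The case $m=n$ is Corollary \ref{weight}.

Finally let $m>n$, so that $m\geq1$. Put $F=\iota_{*}\iota^{*}\T_{r}(n)$. By (\ref{cd}), we have $\BO^{q}(F)=0$ on $X$ for $q>n$, and $\HO^{i}(X,F)=0$ for $i>n+1$. So $F$ is $m$-effaceable by Lemma \ref{dec} (a). The assertion follows from Proposition \ref{twist} and Lemma \ref{dev} (a), applied to $j_{!}\mu_{p^{r}}^{\otimes n}\to\T_{r}(n)\to F$.
\end{proof}

\section{Counterexamples}\label{Sex}

In this section we prove Theorem \ref{sharp}. The first example comes from Wang's counterexample to Grunwald's theorem.

\begin{prop}\label{ex1}
Let $A=\Z_{(2)}[\sqrt{6}]$ and $K=\Q(\sqrt{6})$. Then the map $\HO^{2}(A,\T_{3}(0))\to\HO^{2}(K,\T_{3}(0))$ is not injective.
\end{prop}

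\begin{proof}
Recall that $\T_{3}(0)=\Z/8$. In a field of characteristic $0$, the number $16$ is an $8$th power if and only if one of $-1$, $2$, $-2$ is a square. So $16$ is an $8$th power at every place of $K$ except the unique place $v$ above $2$, where it is not. The same is true of $81=(\sqrt{6})^{8}/16$, which is a unit at $v$.

By local class field theory, $\chi\mapsto\chi(81)$ is a nonzero homomorphism on $\HO^{1}(K_{v},\Z/8)$ which kills the unramified characters. By global reciprocity, it also kills the image of $\HO^{1}(K,\Z/8)$. Hence the map
\[
\HO^{1}(K,\Z/8)\to\HO^{2}_{v}(A,\Z/8)=\HO^{1}(K_{v},\Z/8)/\HO^{1}(\mathbb{F}_{2},\Z/8)
\]
is not surjective. Its cokernel is the kernel in question.
\end{proof}

\begin{prop}\label{ex2}
Let $p$ be odd. Put $A=\Z_{p}[\pi]$ with $\pi^{p-1}=p$, and let $u\in A^{\times}$ be a non-square. Let $R$ be the local ring of the strictly semistable curve
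\[
\spec A[w,T_{1},T_{2}]/(T_{1}T_{2}-\pi,\ w^{2}-u-T_{1}-T_{2})
\]
at the point $T_{1}=T_{2}=0$. Then (\ref{G}) is not exact for $r=2$, $n=2$ and $s=1$.
\end{prop}

\begin{proof}
Let $F$ be the fraction field of $R$. By Theorem \ref{purity}, it suffices to show that the residue map
\begin{equation}\label{res}
\HO^{1}(F,\mu_{p^{2}}^{\otimes2})\to\bigoplus_{z\in U^{(1)}}\HO^{0}(\kappa(z),\mu_{p^{2}})
\end{equation}
is not surjective.

Let $L=K(\mu_{p^{2}})$, with ring of integers $B$ and uniformizer $\varpi$. The extension $K(\mu_{p})=K((-1)^{1/(p-1)})$ is unramified of degree $2$. So the cyclotomic character $\chi$ identifies $\Gamma=\operatorname{Gal}(L/K)$ with $\pm(1+p\Z/p^{2})$, and the inertia group $\Gamma_{0}$ with $1+p\Z/p^{2}$. The ring $R\otimes_{A}B$ is normal. It has two closed points $x_{1},x_{2}$, which are exchanged by $\Gamma\setminus\Gamma_{0}$. Both lie on both components $Y_{1},Y_{2}$ of the closed fiber.

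Let $v_{1},v_{2}$ be the valuations of $FL$ along $Y_{1},Y_{2}$. For $f\in(FL)^{\times}$, let $s_{i}(f)$ be the order at $x_{i}$ of the restriction of $f\varpi^{-v_{1}(f)}$ to $Y_{1}$. The homomorphisms $s_{i}$ are invariant under $\Gamma_{0}$. For a closed point $z$ of $U_{L}$, let $l_{i}(z)$ be the order at $x_{i}$ of $T_{1}$ on the closure of $z$; it is zero if this closure misses $x_{i}$. The iterated boundary of the symbol $\{f,T_{1}\}$ at $x_{i}$ vanishes, which means that
\[
\sum_{z}l_{i}(z)\ord_{z}(f)=v_{1}(f)-v_{2}(f)+p\,s_{i}(f).
\]
Therefore
\begin{equation}\label{loop}
\sum_{z}(l_{1}(z)-l_{2}(z))\ord_{z}(f)=p\,(s_{1}(f)-s_{2}(f)).
\end{equation}

Let $z_{0}$ be the $L$-point with $T_{1}=\varpi$ which specializes to $x_{1}$. Its stabilizer in $\Gamma$ is trivial, so its image $z\in U$ has residue field $L$. Let $\zeta$ generate $\mu_{p^{2}}$, and suppose that the element $\zeta$ placed at $z$ lies in the image of (\ref{res}). Restricting a preimage to $FL$ gives a $\Gamma$-invariant element $f\otimes\zeta$ of $(FL)^{\times}\otimes\mu_{p^{2}}$ with
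\[
\operatorname{div}_{U_{L}}(f)\equiv\sum_{\sigma\in\Gamma}\chi(\sigma)[\sigma z_{0}]\pmod{p^{2}} .
\]
Invariance under $\Gamma_{0}$ forces $p\mid s_{i}(f)$. So the right side of (\ref{loop}) vanishes modulo $p^{2}$. The left side is congruent to $2\sum_{\sigma\in\Gamma_{0}}\chi(\sigma)\equiv2p$. This is a contradiction.
\end{proof}

\begin{prop}\label{ex3}
Let $A=\Z_{p}[\zeta_{p}]$, with uniformizer $\pi$. Let $A'/A$ be unramified of degree $p$, with basis $e_{1}=1,e_{2},\dots,e_{p}$. Let $R$ be the local ring at the origin of
\[
\spec A[w_{1},\dots,w_{p}]/\bigl(\operatorname{N}_{A'/A}(\textstyle\sum_{i}w_{i}e_{i})-\pi\bigr).
\]
Then (\ref{G}) is not exact for $r=1$, $n=p+1$ and $s=p$.
\end{prop}

This family is semistable with $p$ branches, since over $A'$ its equation becomes $T_{1}\cdots T_{p}=\pi$.

\begin{proof}
By Theorem \ref{purity} and the norm residue theorem, the complex ends with
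\[
\bigoplus_{y\in U^{(p-2)}}K^{M}_{2}(\kappa(y))/p\to\bigoplus_{z\in U^{(p-1)}}\kappa(z)^{\times}/p\to0 .
\]
Let $\rho$ be the homomorphism from the last nonzero term to $\Z/p$ which adds the orders at the closed point of $X$. It is nonzero, because $w_{2}=\cdots=w_{p}=0$ defines the discrete valuation ring $A[\pi^{1/p}]$.

Let $k'/k$ be the residue extension of $A'/A$. The norm form is anisotropic over every extension of $k$ which does not contain $k'$. So every curve in $Y$ has a function field containing $k'$, and its order function at the closed point takes values in $p\Z$. The Gersten sequence of Milnor $K$-theory on $X$ is a complex. It follows that $\rho$ kills the image of the displayed differential, which is therefore not surjective.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMMN} \textsc{B.Antieau, A.Mathew, M.Morrow and T.Nikolaus}, On the Beilinson fiber square, Duke Math. J. 171 (2022).
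\bibitem{Ba} \textsc{T.Bachmann}, The very effective covers of KO and KGL over Dedekind schemes, arXiv preprint (2022).
\bibitem{BEM} \textsc{T.Bachmann, E.Elmanto and M.Morrow}, $\mathbb{A}^{1}$-invariant motivic cohomology of schemes, arXiv:2508.09915.
\bibitem{BL} \textsc{B.Bhatt and J.Lurie}, Absolute prismatic cohomology, arXiv:2201.06120.
\bibitem{BM} \textsc{B.Bhatt and A.Mathew}, Syntomic complexes and $p$-adic \'etale Tate twists, Forum Math. Pi 11 (2023).
\bibitem{BK} \textsc{S.Bloch and K.Kato}, $p$-adic \'etale cohomology, Publ. Math. IH\'ES 63 (1986), 107--152.
\bibitem{Bo} \textsc{T.Bouis}, Motivic cohomology of mixed characteristic schemes, arXiv:2412.06635, and its sequel arXiv:2507.16501.
\bibitem{CHK} \textsc{J.-L.Colliot-Th\'el\`ene, R.Hoobler and B.Kahn}, The Bloch--Ogus--Gabber theorem, Fields Inst. Commun. 16 (1997), 31--94.
\bibitem{CS} \textsc{J.-L.Colliot-Th\'el\`ene and J.-J.Sansuc}, La $R$-\'equivalence sur les tores, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 175--229.
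\bibitem{De} \textsc{P.Deligne}, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971), 5--57.
\bibitem{EHKSY} \textsc{E.Elmanto, M.Hoyois, A.Khan, V.Sosnilo and M.Yakerson}, Modules over algebraic cobordism, Forum Math. Pi 8 (2020).
\bibitem{EM} \textsc{E.Elmanto and M.Morrow}, Motivic cohomology of equicharacteristic schemes, arXiv:2309.08463.
\bibitem{Fe} \textsc{N.Feld}, Finite-coefficient Gersten injectivity fails in ramified mixed characteristic, arXiv:2608.05005.
\bibitem{Ga} \textsc{O.Gabber}, Affine analog of the proper base change theorem, Israel J. Math. 87 (1994), 325--335.
\bibitem{Ge} \textsc{T.Geisser}, Motivic cohomology over Dedekind rings, Math. Z. 248 (2004), 773--794.
\bibitem{GeL} \textsc{T.Geisser and M.Levine}, The $K$-theory of fields in characteristic $p$, Invent. Math. 139 (2000), 459--493.
\bibitem{GiL} \textsc{H.Gillet and M.Levine}, The relative form of Gersten's conjecture over a discrete valuation ring: the smooth case, J. Pure Appl. Algebra 46 (1987), 59--71.
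\bibitem{GS} \textsc{M.Gros and N.Suwa}, La conjecture de Gersten pour les faisceaux de Hodge--Witt logarithmique, Duke Math. J. 57 (1988), 615--628.
\bibitem{Hy} \textsc{O.Hyodo}, A note on $p$-adic \'etale cohomology in the semistable reduction case, Invent. Math. 91 (1988), 543--557.
\bibitem{Ke} \textsc{M.Kerz}, The Gersten conjecture for Milnor $K$-theory, Invent. Math. 175 (2009), 1--33.
\bibitem{Le} \textsc{M.Levine}, Techniques of localization in the theory of algebraic cycles, J. Algebraic Geom. 10 (2001), 299--363.
\bibitem{Lu} \textsc{M.L\"uders}, The Gersten conjecture for $p$-adic \'etale Tate twists and the $p$-adic cycle class map, arXiv:2403.11853.
\bibitem{LM} \textsc{M.L\"uders and M.Morrow}, Milnor $K$-theory of $p$-adic rings, arXiv:2101.01092.
\bibitem{Ri} \textsc{J.Riou}, Algebraic $K$-theory, $\mathbf{A}^{1}$-homotopy and Riemann--Roch theorems, J. Topol. 3 (2010), 229--264.
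\bibitem{Ro} \textsc{M.Rost}, Chow groups with coefficients, Doc. Math. 1 (1996), 319--393.
\bibitem{Sak2} \textsc{M.Sakagaito}, On a generalized Brauer group in mixed characteristic cases, II, arXiv:2103.12288.
\bibitem{Sak3} \textsc{M.Sakagaito}, Gersten-type conjecture for henselian local rings of normal crossing varieties, arXiv:2402.18042.
\bibitem{SaP} \textsc{K.Sato}, $p$-adic \'etale Tate twists and arithmetic duality, with an appendix by K.Hagihara, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 519--588.
\bibitem{SaR} \textsc{K.Sato}, Cycle classes for $p$-adic \'etale Tate twists and the image of $p$-adic regulators, Doc. Math. 18 (2013), 177--247.
\bibitem{Sh} \textsc{A.Shiho}, On logarithmic Hodge--Witt cohomology of regular schemes, J. Math. Sci. Univ. Tokyo 14 (2007), 567--635.
\bibitem{V} \textsc{V.Voevodsky}, On motivic cohomology with $\mathbf{Z}/l$-coefficients, Ann. of Math. 174 (2011), 401--438.
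\end{thebibliography}
\end{document}
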